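\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tl}{\widetilde{\lambda}}
\DeclareMathOperator{\Tr}{Tr}

\title[A short proof of the law of fractional logarithm]{A short proof of the law of fractional logarithm for Wigner matrices}
\author{Claude}
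\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the law of fractional logarithm for the Wigner minor process, a theorem of Bao, Cipolloni, Erd\H{o}s, Henheik and Kolupaiev, under the original hypotheses and for both symmetry classes. One Lindeberg argument shows that the extreme values of the rescaled largest eigenvalue over a dyadic block of minors are universal. For Gaussian minors, one Schur complement estimate yields both the correlation below the scale $N^{2/3}$ and the decorrelation above it. The only external inputs are eigenvalue rigidity, the isotropic local law, and the tail exponents of a single GOE or GUE matrix.
\end{abstract}

\maketitle

{\footnotesize
\noindent\textit{Keywords:} Law of fractional logarithm, minor process, Schur complement, Lindeberg method.

\noindent\textit{2020 Mathematics Subject Classification:} 60B20, 60F15.\par}

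\section{Introduction and main results}

Let $\tl_1^{(N)}$ be the top eigenvalue of an $N\times N$ Wigner matrix whose limiting spectrum is $[-2,2]$. The variable $\lambda_1^{(N)}=N^{2/3}(\tl_1^{(N)}-2)$ has a Tracy--Widom limit, just as a normalised random walk has a Gaussian one. For the walk, the largest excursions along a trajectory are described by the law of the iterated logarithm. Kalai \cite{Kalai} asked what replaces this law when the matrices are the corners of one infinite array.

The answer is the \emph{law of fractional logarithm} (LFL): the excursions have size $(\log N)^{2/3}$ upwards and $(\log N)^{1/3}$ downwards. For the GUE, Paquette and Zeitouni \cite{PZ} found both scales and the upper constant, and Baslingker, Basu, Bhattacharjee and Krishnapur \cite{BBBK} established the lower constant. Bao, Cipolloni, Erd\H{o}s, Henheik and Kolupaiev \cite{LFL} then proved the LFL for general real and complex Wigner matrices. This paper gives a simpler proof of their theorem.

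The mechanism is well understood. The sequence $\lambda_1^{(n)}$ loses its memory after about $n^{2/3}$ steps \cite{FN,minor}. The block $N\le n\le 2N$ therefore contains about $N^{1/3}$ independent trials, and its extremes sit where the tails have probability $N^{-1/3}$. In \cite{LFL} this picture is verified for the Wigner process itself. The tails come from a Green function comparison that follows events of polynomially small probability, as in \cite{EX}. Correlation comes from a martingale. Decorrelation, the hardest part, combines a two-resolvent local law, a coupling of Dyson Brownian motions, log-concavity, and a second comparison for rare events. Two later papers treat related models. Bao and Xu \cite{BX} prove the LFL for the Gaussian $\beta$ corner process; they keep the martingale and replace Dyson Brownian motion by a step-by-step contraction estimate for the secular equation. Yang \cite{Yang} proves it for complex sample covariance matrices, producing the excursions by comparing a smoothed count over a grid of sizes with its Gaussian version.

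Our proof rests on two observations.

First, \emph{no rare event has to be compared}. The LFL follows from the typical behaviour of the maximum and the minimum of $\lambda_1^{(n)}$ over a dyadic block, and for these an additive error $N^{-c}$ is enough. We approximate them by a soft maximum. Its derivatives are averages over $n$, so comparing all the minors at once costs no more than comparing one. After this step we need no tail, correlation or decorrelation estimate for non-Gaussian matrices.

Second, \emph{for Gaussian minors, correlation and decorrelation follow from the same estimate}. Diagonalise a corner of size $n\sim N$, add $tN^{2/3}$ rows and columns at once, and apply the Schur complement formula at an eigenvector of the corner. In edge units, and up to small powers of $N$, the formula contains a deterministic term of order $t^2$ and an error of order $\sqrt t+t$; see \eqref{eq:key}. If $t\ll1$, both are small and the rescaled top eigenvalue cannot drop. If $t\gg1$, the deterministic term dominates and forces the new top eigenvector to spread over many eigenvectors of the corner. The spectrum of the corner can then be resampled at almost no cost, by the variational principle.

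Several ingredients have precedents. Approximation of the top eigenvalues by independent variables appears in \cite[Proposition 1.7]{BBBK}, and restarting from an independent spectrum appears in \cite[Proposition 3.1]{BX}; our contribution there is the one-step proof.\footnote{The bibliography of \cite{BX} also lists a 2026 work entitled \emph{An energy proof of the independent restart estimate}, which we have not seen.} That a one-sided correlation bound suffices, and that a Schur complement gives one when a single row is added, is from \cite{LFL}. The closest relative of our block comparison is the grid comparison of \cite{Yang}. Soft maxima were combined with the Lindeberg method in \cite{Chatterjee} and, for eigenvalues, in \cite{LLM}. We locate the spectrum by high resolvent moments as in \cite{BvH}, interpolate as in \cite{KY}, and treat third moments by the isotropic law as in \cite{EX}.

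\subsection{Main results}

The hypotheses are those of \cite{LFL}.

\begin{definition}[Wigner minor process]\label{def:minor}
A \emph{Wigner array} is a real ($\beta=1$) or complex ($\beta=2$) array $X=(x_{ab})_{a,b\ge1}$ with $x_{ba}=\overline{x}_{ab}$, whose entries with $a\le b$ are independent, centred, and satisfy
\[
\E x_{ab}^2=1+\delta_{ab}\quad(\beta=1),\qquad\qquad \E|x_{ab}|^2=1,\quad \E x_{ab}^2=\delta_{ab}\quad(\beta=2),
\]
as well as $\sup_{a,b}\E|x_{ab}|^q\le C_q<\infty$ for every $q$. Its \emph{minor process} is $H^{(n)}:=n^{-1/2}X^{(n)}$, where $X^{(n)}=(x_{ab})_{a,b\le n}$. We write $\tl_1^{(n)}\ge\dots\ge\tl_n^{(n)}$ for the eigenvalues of $H^{(n)}$ and set $\lambda_j^{(n)}:=n^{2/3}(\tl_j^{(n)}-2)$.
\end{definition}

The block extremes and their predicted sizes are
\[
M_N^\pm:=\max_{N\le n\le 2N}\big(\pm\lambda_1^{(n)}\big),\qquad
a_N^+:=\Big(\frac{\log N}{2\beta}\Big)^{2/3},\qquad a_N^-:=\Big(\frac{8\log N}{\beta}\Big)^{1/3}.
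\]

\begin{theorem}[Law of fractional logarithm]\label{thm:main}
For every Wigner array, almost surely,
\begin{equation}\label{eq:LFL}
\liminf_{N\to\infty}\frac{\lambda_1^{(N)}}{(\log N)^{1/3}}=-\Big(\frac8\beta\Big)^{1/3}
\qquad\text{and}\qquad
\limsup_{N\to\infty}\frac{\lambda_1^{(N)}}{(\log N)^{2/3}}=\Big(\frac1{2\beta}\Big)^{2/3}.
\end{equation}
Moreover, for every $\delta\in(0,1)$ there is $c>0$ such that, for both signs and all large $N$,
\begin{equation}\label{eq:block}
\Prob\big[\,|M_N^\pm-a_N^\pm|>\delta a_N^\pm\,\big]\le N^{-c}.
\end{equation}
\end{theorem}

Statement \eqref{eq:LFL} is \cite[Theorem 1.2]{LFL}; we deduce it from \eqref{eq:block}. In Section \ref{sec:cor} we also recover \cite[Corollary 1.3]{LFL}.

\begin{corollary}[Limit points]\label{cor:limits}
Almost surely, the finite limit points of $\lambda_1^{(N)}/(\log N)^{2/3}$ form the interval $[0,(2\beta)^{-2/3}]$, and those of $\lambda_1^{(N)}/(\log N)^{1/3}$ form the interval $[-(8/\beta)^{1/3},\infty)$.
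\end{corollary}

\begin{remark}[Scope]
The tail and pairwise factorisation estimates for non-Gaussian matrices in \cite{LFL} are bypassed here, not reproved. We do not treat the Wigner-type ensembles sketched there, or the general $\beta$ of \cite{BX}.
\end{remark}

\subsection{Notations}

Throughout, $N$ is large and $I_N:=\{N,\dots,2N\}$. The letter $Y=(y_{ab})$ denotes the Gaussian Wigner array with the same $\beta$ as $X$; its corners are GOE or GUE matrices. We write $M_N^\pm(X)$ or $M_N^\pm(Y)$ to indicate the array. The relations $f\lesssim g$ and $f=\OO(g)$ mean $|f|\le Cg$ with $C$ independent of $N$ and of all running indices, and $f\sim g$ means $f\lesssim g\lesssim f$. A family of events holds \emph{with very high probability} (w.v.h.p.) if, for every $D>0$ and $N\ge N_0(D)$, each has probability at least $1-N^{-D}$. We intersect polynomially many such events without comment. The operator norm, the Hilbert--Schmidt norm and the largest modulus of an entry are $\|\cdot\|$, $\|\cdot\|_{\HS}$ and $\|\cdot\|_{\max}$, and $\bm e_a$ are the coordinate vectors.

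\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We quote two results, both about a single matrix and both used in \cite{LFL} as well. The first is contained in parts (i) of \cite[Theorems 1.1--1.5]{tails}.

\begin{proposition}[Gaussian tails]\label{prop:tails}
For the Gaussian array and every small $\kappa>0$ there are $n_0,x_0$ such that, for $n\ge n_0$ and $x_0\le x\le n^{1/10}$,
\begin{align*}
\ee^{-(1+\kappa)\frac{2\beta}{3}x^{3/2}}&\le\Prob\big[\lambda_1^{(n)}\ge x\big]\le \ee^{-(1-\kappa)\frac{2\beta}{3}x^{3/2}},\\
\ee^{-(1+\kappa)\frac{\beta}{24}x^{3}}&\le\Prob\big[\lambda_1^{(n)}\le -x\big]\le \ee^{-(1-\kappa)\frac{\beta}{24}x^{3}}.
\end{align*}
\end{proposition}

With $q_+:=3/2$ and $q_-:=3$, this says that for the Gaussian array and fixed $s>0$,
\begin{equation}\label{eq:tails}
\Prob\big[\pm\lambda_1^{(n)}\ge s\,a_N^\pm\big]=N^{-s^{q_\pm}/3+o(1)}\qquad\text{uniformly in }n\in I_N.
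\end{equation}

The second result consists of rigidity (\cite{EYY}, \cite[Theorem 7.6]{EKYY}) and the isotropic local law \cite[Theorem 2.12]{BEKYY}. Both are stated for our class of matrices in \cite[Theorems 2.1 and 2.2]{EX}. Let $m_{\rm sc}(z)=(-z+\sqrt{z^2-4})/2$ be the Stieltjes transform of the semicircle law, and let $\gamma_j^{(n)}\in[-2,2]$ be the point with semicircle mass $(j-1)/n$ to its right.

\begin{proposition}[Rigidity and isotropic local law]\label{prop:local}
Fix $\xi,D>0$. For any Wigner array, deterministic unit vectors $\bm x,\bm y\in\C^n$, and $z$ with $|\Re z|\le5$ and $n^{-1+\xi}\le\Im z\le10$, each of the bounds
\begin{align*}
\big|\tl_j^{(n)}-\gamma_j^{(n)}\big|&\le n^{\xi-2/3}\min(j,n+1-j)^{-1/3}\qquad(1\le j\le n),\\
\big|\big\langle\bm x,\big((H^{(n)}-z)^{-1}-m_{\rm sc}(z)\big)\bm y\big\rangle\big|&\le n^{\xi}\bigg(\sqrt{\frac{\Im m_{\rm sc}(z)}{n\Im z}}+\frac1{n\Im z}\bigg)
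\end{align*}
has probability at least $1-n^{-D}$, once $n$ exceeds a threshold depending only on $\xi$, $D$ and the constants $C_q$.
\end{proposition}

We need only one spectral parameter for each $n\in I_N$. For a fixed $\epsilon\in(0,1/100]$ put
\[
L:=N^\epsilon,\qquad \Psi:=LN^{-1/3},\qquad \eta_n:=Ln^{-2/3},\qquad z_n:=2+\eta_n+\ii\eta_n,\qquad G_n:=(H^{(n)}-z_n)^{-1}.
\]
Since $|m_{\rm sc}(z_n)+1|\lesssim\sqrt{\eta_n}$, Proposition \ref{prop:local} with $\xi=\epsilon/2$ shows that w.v.h.p.
\begin{gather}
|\lambda_1^{(n)}|\le L/2,\qquad \big|\tl_j^{(n)}-\gamma_j^{(n)}\big|\le LN^{-2/3}\min(j,n+1-j)^{-1/3},\label{eq:rig}\\
|\langle\bm x,(G_n+1)\bm y\rangle|\le\Psi\|\bm x\|\|\bm y\|,\label{eq:iso}
\end{gather}
for $n\in I_N$, $j\le n$ and deterministic $\bm x,\bm y$. We will combine \eqref{eq:iso} with the Ward identity
\begin{equation}\label{eq:ward}
\eta_n\|G_n\bm x\|^2=\eta_n\|G_n^*\bm x\|^2=\Im\langle\bm x,(G_n+1)\bm x\rangle .
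\end{equation}

Sections \ref{sec:lower} and \ref{sec:upper} treat the Gaussian array, and Section \ref{sec:conclude} passes to the general case.

\subsection{Decorrelation estimate: Lower bound for the Gaussian block extremes}\label{sec:lower}

The following coupling is constructed in Section \ref{sec:gauss}.

\begin{proposition}[Decorrelation]\label{prop:decor}
Consider the Gaussian array, and let $n_0<\dots<n_r$ be elements of $I_N$ with gaps at least $L^5N^{2/3}$. On an extension of the probability space there are independent variables $\mu_1,\dots,\mu_r$ such that $\mu_j$ has the law of $\lambda_1^{(n_j)}$ and $\max_{1\le j\le r}|\mu_j-\lambda_1^{(n_j)}|\le1$ w.v.h.p.
\end{proposition}

Fix $s\in(0,1)$ and take $\epsilon$ with $6\epsilon<(1-s^{q_\pm})/3$. We may choose $r\sim N^{1/3-5\epsilon}$. By independence and \eqref{eq:tails},
\begin{equation}\label{eq:lower}
\Prob\big[M_N^\pm(Y)<s\,a_N^\pm-1\big]\le\exp\big(-N^{1/3-5\epsilon-s^{q_\pm}/3+o(1)}\big)+N^{-1}\le N^{-\epsilon}.
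\end{equation}

\subsection{Correlation estimate: Upper bound for the Gaussian block extremes}\label{sec:upper}

At short distances we use a one-sided bound, also proved in Section \ref{sec:gauss}.

\begin{proposition}[Correlation]\label{prop:cor}
For the Gaussian array, w.v.h.p., $\lambda_1^{(m)}\ge\lambda_1^{(n)}-1$ for all $n,m\in I_N$ with $0\le m-n\le L^{-5}N^{2/3}$.
\end{proposition}

Fix $s>1$ and take $\epsilon$ with $6\epsilon<(s^{q_\pm}-1)/3$. Choose a grid of $\OO(N^{1/3+5\epsilon})$ points in $I_N$ that contains $N$ and $2N$ and has gaps at most $L^{-5}N^{2/3}$. If $n$ lies between consecutive grid points $n'<n''$, then w.v.h.p.
\[
\lambda_1^{(n')}-1\le\lambda_1^{(n)}\le\lambda_1^{(n'')}+1 .
\]
So for either sign, $M_N^\pm(Y)$ exceeds the maximum over the grid by at most $1$. A union bound and \eqref{eq:tails} give
\begin{equation}\label{eq:upper}
\Prob\big[M_N^\pm(Y)\ge s\,a_N^\pm+1\big]\le N^{1/3+5\epsilon-s^{q_\pm}/3+o(1)}+N^{-1}\le N^{-\epsilon}.
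\end{equation}

\subsection{Concluding the proof}\label{sec:conclude}

The last ingredient is proved in Section \ref{sec:GFT}.

\begin{proposition}[Universality of the block extremes]\label{prop:GFT}
For any Wigner array $X$, either sign, and all large $N$,
\[
\Prob\big[M_N^\pm(X)\ge\tau+1\big]\le\Prob\big[M_N^\pm(Y)\ge\tau-1\big]+N^{-1/12}\qquad\text{for all }|\tau|\le\log N.
\]
The same holds with $X$ and $Y$ exchanged.
\end{proposition}

Combine this with \eqref{eq:lower} for $s=1-\delta/2$ and with \eqref{eq:upper} for $s=1+\delta/2$. For some $c>0$ we find
\[
(1-\delta/2)a_N^\pm-3\le M_N^\pm(X)\le(1+\delta/2)a_N^\pm+3
\]
with probability at least $1-N^{-c}$, which proves \eqref{eq:block}. By the Borel--Cantelli lemma, $M_N^\pm/a_N^\pm\to1$ almost surely along $N=2^j$. These blocks cover all positive integers, and $a_n^\pm/a_N^\pm\to1$ uniformly in $n\in I_N$. Hence $\limsup_n(\pm\lambda_1^{(n)})/a_n^\pm=1$ almost surely, which is \eqref{eq:LFL}. \qed

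\section{Gaussian minors: Proofs of Propositions \ref{prop:decor} and \ref{prop:cor}}\label{sec:gauss}

In this section the array is $Y$. Fix $n<m$ in $I_N$ and write $k:=m-n=:tN^{2/3}$. Let $U$ be an orthogonal ($\beta=1$) or unitary ($\beta=2$) matrix that diagonalises $Y^{(n)}$ with decreasing eigenvalues, chosen as a measurable function of $Y^{(n)}$. Then
\[
A:=(U\oplus 1)^*H^{(m)}(U\oplus 1)=\begin{pmatrix}\Lambda&B\\B^*&Q\end{pmatrix},\qquad
\Lambda=\operatorname{diag}(d_1,\dots,d_n),\quad d_i=\sqrt{n/m}\;\tl_i^{(n)}.
\]
Condition on $Y^{(n)}$ and use the rotation invariance of Gaussian vectors. This shows that $\sqrt m\,B$ has i.i.d.\ standard real or complex Gaussian entries, and that $Y^{(n)}$, $B$ and $Q$ are independent.

For $i\le n$, let $\bm b_i\in\C^k$ be the $i$-th column of $B^*$, and let $A_i$ be $A$ with its $i$-th row and column deleted. Then $\bm b_i$ is independent of $A_i$. For real $x$, let $T_i(x)$ be the lower right $k\times k$ block of $(x-A_i)^{-1}$ if $x-A_i$ is positive definite, and zero otherwise. For $x>\tl_1^{(m)}$, both $x-A$ and $x-A_i$ are positive definite, and the Schur complement formula reads
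\begin{equation}\label{eq:schur}
0<\frac{1}{[(x-A)^{-1}]_{ii}}=x-d_i-\Sigma_i(x),\qquad \Sigma_i(x):=\langle\bm b_i,T_i(x)\bm b_i\rangle .
\end{equation}
On this half-line $\Sigma_i$ is nonincreasing. We evaluate it at $E:=2+\eta_m$. By \eqref{eq:rig}, w.v.h.p.
\begin{equation}\label{eq:gap}
\eta_m/2\le E-\tl_1^{(m)}\le2\eta_m .
\end{equation}

\begin{lemma}\label{lem:sigma}
W.v.h.p., $|\Sigma_i(E)-k/m|\lesssim L^2(\sqrt t+t)N^{-2/3}$ for all $i\le n$.
\end{lemma}

We prove the lemma in Section \ref{sec:sigma}. Since $2\sqrt{n/m}+k/m=2-(1-\sqrt{n/m})^2$, it implies that w.v.h.p., for all $i\le n$,
\begin{equation}\label{eq:key}
m^{2/3}\big(d_1+\Sigma_i(E)-2\big)=(m/n)^{1/6}\lambda_1^{(n)}-\Delta+\OO\big(L^2(\sqrt t+t)\big),
\end{equation}
where
\[
\Delta:=m^{2/3}\big(1-\sqrt{n/m}\big)^2\sim t^2 .
\]

\subsection{Short distances: Proof of Proposition \ref{prop:cor}}

Let $t\le L^{-5}$. For $\tl_1^{(m)}<x\le E$, formula \eqref{eq:schur} gives $x>d_1+\Sigma_1(x)\ge d_1+\Sigma_1(E)$. Hence $\tl_1^{(m)}\ge d_1+\Sigma_1(E)$. By \eqref{eq:key} and \eqref{eq:rig}, w.v.h.p.
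\[
\lambda_1^{(m)}\ge(m/n)^{1/6}\lambda_1^{(n)}-\OO(L^{-1/2})\ge\lambda_1^{(n)}-\OO\big(LN^{-1/3}+L^{-1/2}\big)\ge\lambda_1^{(n)}-1 .
\]
A union bound over $n$ and $m$ finishes the proof. \qed

\subsection{Long distances: Proof of Proposition \ref{prop:decor}}

Let $t\ge L^5$.

\emph{Step 1: The top eigenvector is spread out.} Now $L+L^2t=o(t^2)$, so the right side of \eqref{eq:key} is at most $-\Delta/2$ w.v.h.p. As $E\ge2$ and $d_i\le d_1$, we get $E-d_i-\Sigma_i(E)\ge m^{-2/3}\Delta/2$. Let $\bm u$ be a unit eigenvector of $A$ for $\tl_1^{(m)}$. The spectral theorem, \eqref{eq:schur} and \eqref{eq:gap} give, w.v.h.p.,
\begin{equation}\label{eq:overlap}
|u_i|^2\le\big(E-\tl_1^{(m)}\big)\,[(E-A)^{-1}]_{ii}\le\frac{4L}{\Delta}\lesssim L^{-9}\qquad(i\le n).
\end{equation}

\emph{Step 2: Resampling the corner.} Let $\Lambda'=\operatorname{diag}(d_i')$ be a copy of $\Lambda$ independent of $Y$, and let $A'$ be $A$ with $\Lambda$ replaced by $\Lambda'$. The pair $(A,A')$ is exchangeable. By \eqref{eq:rig}, w.v.h.p.
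\[
|d_i-d_i'|\le2LN^{-2/3}\min(i,n+1-i)^{-1/3}.
\]
Take $\bm u$ as a test vector for $A'$. Use \eqref{eq:overlap} for the indices with $\min(i,n+1-i)\le L^6$, and $\|\bm u\|=1$ for the others. This gives, w.v.h.p.,
\[
\lambda_{\max}(A)-\lambda_{\max}(A')\le\sum_{i\le n}(d_i-d_i')|u_i|^2\lesssim LN^{-2/3}\big(L^6L^{-9}+L^{-2}\big)\lesssim L^{-1}N^{-2/3}.
\]
By exchangeability, the same upper bound holds with $A$ and $A'$ swapped. Thus $\mu:=m^{2/3}(\lambda_{\max}(A')-2)$ has the law of $\lambda_1^{(m)}$, and $|\mu-\lambda_1^{(m)}|\le1$ w.v.h.p.

\emph{Step 3: Independence.} Apply Step 2 to each pair $(n,m)=(n_{j-1},n_j)$, with $\Lambda_1',\dots,\Lambda_r'$ independent of each other and of $Y$. The resulting $\mu_j$ is a function of $(\Lambda_j',B_j,Q_j)$. This triple is independent of $(Y^{(n_{j-1})},\Lambda_1',\dots,\Lambda_{j-1}')$, which determines $\mu_1,\dots,\mu_{j-1}$. Hence $\mu_1,\dots,\mu_r$ are independent. \qed

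\subsection{The quadratic form: Proof of Lemma \ref{lem:sigma}}\label{sec:sigma}

Suppose that \eqref{eq:gap} holds, and that \eqref{eq:iso} holds for $G_m$ and all coordinate vectors. Put $R:=(E-H^{(m)})^{-1}$. Every eigenvalue $x$ of $H^{(m)}$ satisfies $|x-z_m|\le\sqrt5\,(E-x)$, so $\|R\bm e_a\|\le\sqrt5\,\|G_m\bm e_a\|$. The resolvent identity $R+G_m=-\ii\eta_mRG_m$, Cauchy--Schwarz and \eqref{eq:ward} give $\|R+G_m\|_{\max}\le\sqrt5\,\Psi$. Therefore $\|R-1\|_{\max}\le4\Psi$, and the lower right $k\times k$ block $T$ of $R$ obeys
\[
|\Tr T-k|\le4k\Psi,\qquad \|T\|_{\HS}\le\sqrt k+4k\Psi .
\]

Conjugation by $U\oplus1$ leaves this block unchanged, so $T$ is also the lower right block of $\widehat R:=(E-A)^{-1}$. Write $T_i=T_i(E)$. The identity
\[
[(E-A_i)^{-1}]_{ab}=\widehat R_{ab}-\widehat R_{ai}\widehat R_{ib}/\widehat R_{ii}\qquad(a,b\ne i)
\]
shows that $T-T_i$ is positive semidefinite of rank at most one. Also $T-T_i\le T$, because $T_i\ge0$. Consequently
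\[
\Tr(T-T_i)=\|T-T_i\|_{\HS}=\|T-T_i\|\le\|T\|_{\HS},
\]
and so $|\Tr T_i-k|+\|T_i\|_{\HS}\lesssim\sqrt k+k\Psi$ w.v.h.p.

Finally, $\sqrt m\,\bm b_i$ is a standard Gaussian vector independent of $T_i$. Conditioning on $T_i$ and diagonalising it, we see that $m\Sigma_i(E)-\Tr T_i$ is a sum of independent centred variables whose conditional $q$-th absolute moment is $\OO(\|T_i\|_{\HS}^q)$ for each fixed $q$. By Markov's inequality its modulus is at most $L\|T_i\|_{\HS}$ w.v.h.p. Altogether
\[
|\Sigma_i(E)-k/m|\lesssim\frac{L(\sqrt k+k\Psi)}{N}=\big(L\sqrt t+L^2t\big)N^{-2/3}
\]
w.v.h.p., as claimed. \qed

\section{Green function comparison: Proof of Proposition \ref{prop:GFT}}\label{sec:GFT}

Fix the sign and $\tau$, and take $\epsilon=1/100$. We regard $G_n$, $\lambda_j^{(n)}$ and $M_N^\pm$ as functions of a Hermitian $2N\times2N$ matrix $W$, through $H^{(n)}=n^{-1/2}W^{(n)}$. Arrays are identified with their corners of size $2N$.

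\subsection{Smoothing and interpolation}

Let $p:=\lceil L^2\rceil$ and $\phi(y):=2L/|y-L-\ii L|$. Define
\[
Z_n:=1+\Tr\big(4\eta_n^2G_nG_n^*\big)^p=1+\sum_{j\le n}\phi\big(\lambda_j^{(n)}\big)^{2p},\qquad S:=\sum_{n\in I_N}Z_n^{\pm1}.
\]
The function $\phi$ increases on $(-\infty,L]$. On $[-L/2,L/2]$ it satisfies $\phi\ge1$ and $(\log\phi)'\ge2/(5L)$, so $h(y):=\pm2p\log\phi(\pm y)$ has $h'\ge L/2$ there.

Suppose that $|\lambda_1^{(n)}|\le L/2$ for all $n\in I_N$. Then $1\le Z_n/\phi(\lambda_1^{(n)})^{2p}\le3N$, and hence
\[
\log S=h(M_N^\pm)+\OO(\log N).
\]
Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Since $\log N=o(L)$, the smooth function
\[
\Phi(W):=\chi\big(\log S-h(\tau)\big)
\]
satisfies $\mathbf 1(M_N^\pm\ge\tau+1)\le\Phi\le\mathbf 1(M_N^\pm\ge\tau-1)$ under the same assumption. By \eqref{eq:rig}, this assumption holds w.v.h.p.\ for both $X$ and $Y$. As $L^8N^{-1/6}=o(N^{-1/12})$, it suffices to prove
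\begin{equation}\label{eq:goal}
|\E\Phi(X)-\E\Phi(Y)|\lesssim L^8N^{-1/6}.
\end{equation}

For $a\le b\le2N$, let $V_{ab}(v)$ be the matrix with entry $v$ at $(a,b)$, entry $\overline v$ at $(b,a)$, and zeros elsewhere; $v$ is real if $a=b$ or $\beta=1$. Write $\partial_V$ for the derivative with respect to $W$ in the direction $V$. The third moments of $X$ enter through the deterministic matrix
\[
K:=\sum_{a\le b}\E\big[V_{ab}(x_{ab})^3\big],\qquad K_{ab}=\E\big[|x_{ab}|^2x_{ab}\big]=\OO(1).
\]
Call $W$ \emph{regular} if \eqref{eq:iso} holds for all $n\in I_N$ whenever each of $\bm x,\bm y$ is a coordinate vector or a column of $K^{(n)}$.

\begin{lemma}[Derivative bounds]\label{lem:der}
Let $W$ be deterministic and $V=V_{ab}(v)$.
\begin{itemize}
\item[(a)] For $1\le k\le4$ we have $|\partial_V^k\Phi(W)|\lesssim N^k|v|^k$.
\item[(b)] If $W$ is regular and $|v|\le L$, then $|\partial_V^4\Phi(W+\theta V)|\lesssim p^4N^{-2}\Psi|v|^4$ for all $\theta\in[0,1]$.
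\item[(c)] If $W$ is regular, then $\big|\sum_{a\le b}\E\,\partial^3_{V_{ab}(x_{ab})}\Phi(W)\big|\lesssim p^3N^{1/2}\Psi^2$.
\end{itemize}
\end{lemma}

We first deduce \eqref{eq:goal}. For $s\in[0,1]$, let $W=(w_{ab})$ be independent of $X$ and $Y$, with independent upper triangular entries of law $s\operatorname{Law}(x_{ab})+(1-s)\operatorname{Law}(y_{ab})$. This is a Wigner matrix with moment bounds uniform in $s$, so it is regular w.v.h.p., uniformly in $s$. Differentiating the product measure gives
\[
\frac{\dif}{\dif s}\E\Phi(W)=\sum_{a\le b}\E\Big[\Phi\big(W+V_{ab}(x_{ab}-w_{ab})\big)-\Phi\big(W+V_{ab}(y_{ab}-w_{ab})\big)\Big].
\]
Expand both terms to third order around $W$. The Taylor polynomial for $\Phi(W+V_{ab}(u-w_{ab}))$ equals $\frac16\partial^3_{V_{ab}(u)}\Phi(W)$ plus a polynomial of degree at most two in $(\Re u,\Im u)$, with coefficients depending only on $W$. The real and imaginary parts of $x_{ab}$ and $y_{ab}$ have the same joint moments up to order two, and the third moments of $y_{ab}$ vanish. Conditionally on $W$, the Taylor polynomials therefore contribute exactly one sixth of the sum in (c).

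The fourth order remainders, with $v=x_{ab}-w_{ab}$ or $v=y_{ab}-w_{ab}$, are bounded by (b). The event that $W$ is not regular or that $|v|>L$ contributes $\OO(N^{-1})$ in total, by (a), Cauchy--Schwarz and the moment bounds. Thus
\[
\Big|\frac{\dif}{\dif s}\E\Phi(W)\Big|\lesssim p^3N^{1/2}\Psi^2+p^4\Psi+N^{-1}\lesssim L^8N^{-1/6}.
\]
Integration over $s$ proves \eqref{eq:goal} and hence Proposition \ref{prop:GFT}. \qed

\subsection{Derivative bounds: Proof of Lemma \ref{lem:der}}

\emph{Step 1: Reduction to one minor.} Put $\zeta_{n,k}:=Z_n^{-1}\partial_V^kZ_n$ and $\rho_k:=\max_{n\in I_N}|\zeta_{n,k}|$. We claim that for $1\le k\le4$,
\begin{equation}\label{eq:chain}
\partial_V^k\Phi=\sum_{n\in I_N}\omega_n\zeta_{n,k}+\OO\bigg(\sum_{j\ge2}\ \sum_{\substack{k_1+\dots+k_j=k\\k_1,\dots,k_j\ge1}}\rho_{k_1}\cdots\rho_{k_j}\bigg),\qquad
\omega_n:=\pm\chi'\big(\log S-h(\tau)\big)\frac{Z_n^{\pm1}}{S}.
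\end{equation}
Indeed, $\partial_V^k(Z_n^{\pm1})/Z_n^{\pm1}$ equals $\pm\zeta_{n,k}$ up to an error of the stated form. The ratio $\partial_V^kS/S$ is the average of these quantities with the probability weights $Z_n^{\pm1}/S$. Finally, $\Phi=g(S)$ for a function with $|S^jg^{(j)}(S)|\lesssim1$, so the chain rule gives \eqref{eq:chain}. Note that the weights $\omega_n$ do not depend on $V$ and that $\sum_n|\omega_n|\lesssim1$.

\emph{Step 2: The derivatives of $Z_n$.} Drop the index $n$ from $G_n$ and $\eta_n$, and identify $V$ with its $n\times n$ corner, which vanishes if $b>n$. Set
\[
r:=\frac{Z_n^{1/(2p)}}{2\eta}\ge\max\Big(\|G\|,\frac1{2\eta}\Big).
\]
We have $\partial_VG=-n^{-1/2}GVG$, and likewise for $G^*$. Each derivative of $\Tr(GG^*)^p$ thus inserts one $V$ and one more resolvent. By cyclicity of the trace,
\begin{equation}\label{eq:words}
\zeta_{n,k}=r^{-2p}\,\partial_V^k\Tr(GG^*)^p=(-n^{-1/2})^k\sum\Tr(P_1VP_2V\cdots P_kV).
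\end{equation}
The sum has $2p(2p+1)\cdots(2p+k-1)\lesssim p^k$ terms, and the matrices $P_i$ do not depend on $V$. Each $P_i$ is $r^{1-\ell_i}$ times a product of $\ell_i\ge1$ factors $G$ or $G^*$, where $\sum_i(\ell_i-1)=2p$. Call $P_i$ \emph{short} if $\ell_i=1$ and \emph{long} otherwise. Every term contains a long factor.

Since $r\ge\|G\|$, every factor has norm at most $\|G\|\le1/\eta$. Since also $r\ge1/(2\eta)$, every long factor $P$ satisfies
\begin{equation}\label{eq:long}
|\langle\bm x,P\bm y\rangle|\le r^{-1}\|G\bm x\|\|G\bm y\|\le2\eta\|G\bm x\|\|G\bm y\| .
\end{equation}
Moreover, $V$ has at most two nonzero entries, so for arbitrary matrices $P_i$,
\begin{equation}\label{eq:trace}
|\Tr(P_1V\cdots P_kV)|\le(2|v|)^k\prod_i\|P_i\|_{\max}.
\end{equation}
In particular $\rho_k\lesssim(pN^{1/6}|v|)^k$, and (a) follows from \eqref{eq:chain}.

Suppose now that $\|G_n+1\|_{\max}\le2\Psi$ for all $n\in I_N$. Then short factors satisfy $\|P+1\|_{\max}\le2\Psi$. Long factors satisfy $\|P\|_{\max}\le4\Psi$, by \eqref{eq:long} and \eqref{eq:ward}. Hence
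\begin{equation}\label{eq:rho}
\rho_k\lesssim\Psi\,\big(pN^{-1/2}|v|\big)^k\qquad(1\le k\le4).
\end{equation}

\emph{Step 3: Proof of (b).} Let $G'$ be the resolvent $G_n$ evaluated at $W+\theta V$. From $G'-G=-\theta n^{-1/2}GVG'$ and $\|G\|_{\max}\le2$ we get
\[
\|G'-G\|_{\max}\le4LN^{-1/2}\|G'\|_{\max}.
\]
This yields first $\|G'\|_{\max}\le3$ and then $\|G'+1\|_{\max}\le2\Psi$. So \eqref{eq:rho} holds at $W+\theta V$, and (b) follows from \eqref{eq:chain}.

\emph{Step 4: Proof of (c).} Take $k=3$ and $v=x_{ab}$. By \eqref{eq:rho}, the error term in \eqref{eq:chain} is $\OO(p^3N^{-3/2}\Psi^2|v|^3)$. After taking expectations and summing over $a\le b$, it gives $\OO(p^3N^{1/2}\Psi^2)$. In view of \eqref{eq:words} and $\sum_n|\omega_n|\lesssim1$, it remains to show that for each $n$ and each term,
\begin{equation}\label{eq:third}
\Big|\sum_{a\le b\le n}\E\Tr(P_1VP_2VP_3V)\Big|\lesssim N^2\Psi^2 .
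\end{equation}
If at least two factors are long, this follows from \eqref{eq:trace}. If exactly one factor $P$ is long, replace the two short factors by $-1$. By \eqref{eq:trace}, the trace then equals $\Tr(PV^3)+\OO(\Psi^2|v|^3)$. The expectations of the main terms sum to $\Tr(PK^{(n)})$. Regularity, \eqref{eq:long} and \eqref{eq:ward} give
\[
|\Tr(PK^{(n)})|\le\sum_{a\le n}|\langle\bm e_a,PK^{(n)}\bm e_a\rangle|\le2\Psi\sum_{a\le n}\|K^{(n)}\bm e_a\|\lesssim N^{3/2}\Psi\le N^2\Psi^2 .
\]
This proves \eqref{eq:third} and the lemma. \qed

\section{Proof of Corollary \ref{cor:limits}}\label{sec:cor}

We use the crossing argument of \cite{LFL}, with the increments controlled by monotonicity as in \cite[Section 2.2]{Yang}. The largest eigenvalue $2\sqrt n+n^{-1/6}\lambda_1^{(n)}$ of $X^{(n)}$ is nondecreasing in $n$, so
\[
\lambda_1^{(n+1)}\ge(1+1/n)^{1/6}\lambda_1^{(n)}-2n^{-1/3}.
\]
Let $\alpha\in\{1/3,2/3\}$ and $f_n:=\lambda_1^{(n)}/(\log n)^\alpha$. By Theorem \ref{thm:main}, almost surely $|\lambda_1^{(n)}|\le\log n$ for large $n$, and therefore $\liminf_n(f_{n+1}-f_n)\ge0$.

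If $\liminf f_n<y<\limsup f_n$, then $f_n\ge y>f_{n+1}$ for infinitely many $n$, and $f_n\to y$ along these indices. So the limit points fill the interval between $\liminf f_n$ and $\limsup f_n$. By \eqref{eq:LFL}, its endpoints are $0$ and $(2\beta)^{-2/3}$ for $\alpha=2/3$, and $-(8/\beta)^{1/3}$ and $+\infty$ for $\alpha=1/3$. \qed

\end{document}
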